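\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\sN}{\mathsf N}
\newcommand{\sL}{\mathsf L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GG}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\bO}{\overline{\mathcal O}}
\newcommand{\bx}{\bar x}
\newcommand{\tg}{\widetilde{\mathfrak g}^{a,b}}
\newcommand{\tG}{\widetilde{\mathcal G}^{a,b}}
\newcommand{\tphi}{\widetilde\phi}
\newcommand{\tpsi}{\widetilde\psi}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\be}{\beta}
\newcommand{\io}{\iota}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\begin{document}

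\title[A direct comparison in type A]{A direct comparison of quiver varieties, matrices and loop Grassmannians in type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Mirkovi\'c--Vybornov isomorphism between quiver varieties of type A, slices in conjugacy classes of matrices and slices in Beilinson--Drinfeld Grassmannians, for all dimension vectors and all deformation parameters. We read a matrix in the slice as a representation of the quiver. Every stable representation is a quotient of exactly one of these, and the kernels are the Springer flags. This gives the isomorphism together with its inverse.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A theorem of Mirkovi\'c and Vybornov \cite{MV} says that three families of varieties coincide in type A. They are Nakajima's quiver varieties, slices in closures of conjugacy classes, and slices in Beilinson--Drinfeld Grassmannians. We prove the theorem by writing down mutually inverse maps. The difficult step, the passage between quivers and matrices, comes down to one lemma of linear algebra (\ref{mainlemma}).

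\subsubsection{Quiver varieties and matrices}
When the framing sits at the first vertex, the comparison is due to Kraft--Procesi \cite{KP} and Nakajima \cite{N94}. Maffei \cite{Maf} settled general framings, with Slodowy's slices, by embedding the quiver variety into a larger one of this special kind. The proof in \cite{MV} takes the same route with another slice $T_\la$. It constructs the embedding by solving a system of block matrix equations through nested inductions. It then recognizes the image by properness, smoothness, connectedness and a count of dimensions. Maffei's equations are studied further in \cite{IMW}, and a recent account of the statement is \cite[\S2]{Hu}.

Other comparisons pass through auxiliary moduli spaces. Bundles on $\mathbb P^2$ are used in \cite{BF} and in Krylov's appendix to \cite{MV}, for the regular locus in the undeformed case. Bow varieties and their Hanany--Witten transitions are used in \cite{NT}.

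\subsubsection{Matrices as representations of the quiver}
We keep the slice $T_\la$ of \cite{MV} and the path invariants of \cite{Maf,MV}, but we use no auxiliary moduli space. The guiding idea is Lusztig's \cite[\S2]{L98}: for any quiver, a stable representation is described by its path invariants together with a quotient of a module built from paths. See also \cite{ST,Sh}, and \cite{LP,KS} for graded quiver varieties.

What we add is that in type A such a module is already visible in the slice. The space on which $X\in T_\la$ acts has a fixed filtration. Its steps form a representation $P(X)$ of the quiver, whose arrows are the inclusions and certain truncations of $X$. The moment map equations hold by inspection, and the kernels of the maps onto stable representations are exactly the Springer flags of $X$. We need nothing about the smoothness, connectedness or dimension of quiver varieties, nor the transversality of $T_\la$. The deformation parameter is absorbed by the choice of a basis.

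\subsubsection{Matrices and loop Grassmannians}
This relation goes back to Lusztig \cite{L81} and was extended to slices in \cite{MV}. We use its formulation by polynomial matrices, due to Cautis and Kamnitzer \cite{CK}; see also \cite{BDK}. We include a complete proof of this half, but claim no novelty for it.

\subsection{The Isomorphism Theorem}\label{data}
Varieties are complex and carry the reduced structure. Fix $n\ge2$, vectors $v,d\in\N^{n-1}$ and $c\in\C^{n-1}$, and let $v_0=v_n=0$. Put $m=\sum d_j$, $N=\sum jd_j$, and for $1\le i\le n$
\begin{equation}\label{ab}
a_i=v_{i-1}-v_i+\sum_{j\ge i}d_j,\qquad b_i=c_1+\dots+c_{i-1}.
\end{equation}
We assume $0\le a_i\le m$. This holds whenever the quiver variety is nonempty (see the remark in \ref{top}), which is the standing assumption of \cite{MV}.

Let $\la$ be the partition of $N$ with $d_j$ parts equal to $j$. Let $\OO\sub\gl_N$ be the conjugacy class whose Jordan type at each $t\in\C$ is dual to the partition formed by the $a_i$ with $b_i=t$. For $c=0$ it is a nilpotent orbit, and we call its type $\mu$. The three columns below are defined in sections \ref{quivers}, \ref{matrices} and \ref{grass}.

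\subsubsection{\bf Theorem}\label{theorem}
(\cite[\S5.2 and \S1.1]{MV}.)
{\itshape
{\rm(a)} There are natural isomorphisms of varieties $\phi,\tphi,\psi,\tpsi$ forming a commutative diagram
\[
\begin{CD}
\fM^c(v,d) @>{\tphi}>{\simeq}> \tg|_{T_\la\cap\bO} @>{\tpsi}>{\simeq}> \tG|_{\UU(\la,\OO)}\\
@V{\mathbf p}VV @V{\mathbf m}VV @V{\pi}VV\\
\fM^c_1(v,d) @>{\phi}>{\simeq}> T_\la\cap\bO @>{\psi}>{\simeq}> \UU(\la,\OO).
\end{CD}
\]

{\rm(b)} Let $c=0$. Then, in the loop Grassmannian of $G=GL_m$,
\[
\UU(\la,\OO)=\overline{L^{\ge0}G\cdot\sL_\mu}\ \cap\ L^{<0}G\cdot\sL_\la .
\]
If also $a_1\ge\dots\ge a_n$, then $\fM^0_1(v,d)$ is the whole affine quiver variety $\fM^0_0(v,d)$.
}

\subsubsection{Two points in the formulation}
The introduction of \cite{MV} writes $\fM^0_0$ with no hypothesis on $a$, while its appendix imposes the one above. Some hypothesis is needed. For $n=2$ and $v=d=2$ the orbit $\OO$ is $\{0\}$, but $\fM^0_0$ is not a point, since $pq=0$ does not imply $qp=0$.

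Our $\UU(\la,\OO)$ is cut out by the usual Beilinson--Drinfeld slice, in agreement with \cite[\S1.1]{MV}. The wording of \cite[\S5.1]{MV} asks instead that a lattice be complementary to a fixed lattice at infinity.\footnote{It also asks for triviality away from $0$, which has to be dropped when $c\ne0$.} That condition is too weak for the theorem. For $\la=(2,1)$ and $\mu=(3)$ it gives an open part of a three-dimensional Schubert variety, whereas the quiver variety is a surface. The remark in \ref{psi} describes the matrices that correspond to the larger space.

\subsubsection*{Example}
For $n=3$ the matrix attached to a quadruple $(x,\bx,p,q)$ acts on $D_1\oplus D_2\oplus D_2$ by
\[
X=\begin{pmatrix}
b_1+q_1p_1 & q_1\bx_1p_2 & 0\\
0 & b_1 & 1\\
q_2x_1p_1 & q_2x_1\bx_1p_2 & b_2+q_2p_2
\end{pmatrix}.
\]
The flag consists of $F_1=\Ker(p_1,\ \bx_1p_2)$, taken in the first two summands, and $F_2=\Ker(x_1p_1,\ x_1\bx_1p_2,\ p_2)$. A stable quadruple is recovered on the spaces $(D_1\oplus D_2)/F_1$ and $(D_1\oplus D_2\oplus D_2)/F_2$.

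\subsubsection{Organization of the paper}
Sections \ref{quivers}--\ref{grass} set up the three columns, and section \ref{grass} proves the right square. Section \ref{mainsection} contains the Main Lemma, from which section \ref{proofsection} deduces the left square. Section \ref{formula} derives Krylov's formula for $\psi\circ\phi$.

We quote three classical facts, stated where they are used. They describe the invariants of quiver representations (\ref{invariants}), the dimension of a conjugacy class (\ref{flags}) and, for part (b) only, the closures of orbits (\ref{local}).

\section{Quiver varieties}\label{quivers}

\subsection{Quadruples}
Let $V_i$ and $D_i$ be vector spaces of dimensions $v_i$ and $d_i$, with $V_0=V_n=D_n=0$. Put $V=\bigoplus V_i$ and $D=\bigoplus D_i$. The space $M(v,d)$ consists of the quadruples $\xi=(x,\bx,p,q)$ of families of linear maps
\[
x_i:V_i\to V_{i+1},\quad \bx_i:V_{i+1}\to V_i,\quad p_i:D_i\to V_i,\quad q_i:V_i\to D_i .
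\]
Its subvariety $M^c(v,d)$ is given by the moment map equations
\begin{equation}\label{moment}
c_i+\bx_ix_i=x_{i-1}\bx_{i-1}+p_iq_i\qquad(1\le i\le n-1).
\end{equation}
A \emph{path} is a composable product, possibly empty, of maps $x_i$ and $\bx_i$. For $h\le j$ we write
\[
p_{j\to h}=\bx_h\cdots\bx_{j-1}p_j,\qquad q_{h\to j}=q_jx_{j-1}\cdots x_h .
\]

\subsection{The quotients \cite{N94,N98}}
A quadruple is \emph{stable} if no proper graded subspace of $V$ contains the image of $p$ and is preserved by $x$ and $\bx$. The variety $\fM^c(v,d)$ is the geometric quotient of the stable part of $M^c(v,d)$ by $G(V)=\prod GL(V_i)$. It has a canonical map $\mathbf p$ to the affine quotient $\fM^c_0(v,d)=M^c(v,d)/\!/G(V)$, and $\fM^c_1(v,d)$ is the image of $\mathbf p$.

\subsection{Invariant functions}\label{invariants}
The $G(V)$-invariant polynomials on the vector space $M(v,d)$ are generated by the traces of closed paths and the matrix entries of the maps $q_jwp_k$, where $w$ is a path. This is the first fundamental theorem of invariant theory for quivers; see \cite{LBP} and \cite[Theorem 1.3]{L98}.

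\subsubsection*{Lemma}
{\itshape The entries of the maps $q_jwp_k$ generate the algebra of functions on $\fM^c_0(v,d)$.}

\begin{proof}
Since $G(V)$ is reductive, invariants on $M^c(v,d)$ extend to invariants on $M(v,d)$. So it suffices to eliminate the traces. An empty path has constant trace. A nonempty closed path with highest vertex $i+1$ can be rotated to the form $w\bx_ix_i$, and by \eqref{moment}
\[
\Tr(w\bx_ix_i)=\Tr(wx_{i-1}\bx_{i-1})-c_i\Tr(w)+\Tr(q_iwp_i).
\]
Now use induction on the sum of the subscripts in the path.
\end{proof}

\section{Slices and flags for matrices}\label{matrices}

\subsection{The filtered space $\sN$}\label{space}
Put
\[
K=D((z^{-1})),\qquad I=\bigoplus_j z^{-j-1}D_j[[z^{-1}]],\qquad \sN=K/(D[z]+I),
\]
and let $\be_h=(z-b_1)\cdots(z-b_h)$ for $0\le h\le n$. For $e\in D_j$ let $e^{(h)}\in\sN$ be the class of $e/\be_h$, so that $e^{(0)}=0$. For $1\le h\le j$ these classes form a copy $D_j^{(h)}$ of $D_j$, and $\sN$ is the direct sum of these copies. Let $\sN_i$ be the sum of those with $h\le i$. Then
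\begin{equation}\label{dim}
\begin{gathered}
0=\sN_0\sub\sN_1\sub\dots\sub\sN_{n-1}=\sN_n=\sN,\\
\dim\sN_i=\sum_j\min(i,j)\,d_j=v_i+a_1+\dots+a_i .
\end{gathered}
\end{equation}
We identify $\gl_N$ with $\End(\sN)$. The component of $u\in\sN$ in $D_j^{(h)}$ is written $u_{j,h}\in D_j$.

\subsection{The slice $T_\la$}\label{slice}
Define $J=J_b\in\End(\sN)$ and $\io_j:D_j\to\sN_j$ by
\[
Je^{(h)}=b_he^{(h)}+e^{(h-1)},\qquad \io_je=e^{(j)} .
\]
The slice $T_\la$ is the affine space of operators
\[
X=J+\sum_j\io_j\ga_j,
\]
where $\ga_j:\sN\to D_j$ vanishes on every $D_k^{(h)}$ with $h>j$. Thus a point of $T_\la$ is an arbitrary family of linear maps $\ga_j|_{\sN_j}$. With the convention $u_{j,j+1}=\ga_ju$ we have
\begin{equation}\label{coord}
(Xu)_{j,h}=b_hu_{j,h}+u_{j,h+1}\qquad(1\le h\le j).
\end{equation}
For $b=0$ this is the slice of \cite[\S3.2]{MV}, written in a Jordan basis of the nilpotent $J_0$. Other values of $b$ only give other coordinates on it.

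\subsubsection*{Lemma}
{\itshape The subvariety $T_\la\sub\End(\sN)$ does not depend on $b$.}

\begin{proof}
The vector $\io_je$ is the class of $z^{-j}e$, and the sum of the $D_k^{(h)}$ with $h>j$ is the image of $z^{-j-1}D[[z^{-1}]]$. So the vector space $T_\la-J_b$ does not depend on $b$. We show that it contains $J_b-J_0$.

Since $z/\be_h=b_h/\be_h+1/\be_{h-1}$, the composition of $J_b$ with the projection to $\sN/\sum\io_jD_j=K/(D[z]+zI)$ is multiplication by $z$, for every $b$. Also $J_b$ preserves the image $\bigoplus_{h\le j}D_j^{(h)}$ of $D_j((z^{-1}))$. Hence $J_b-J_0$ maps this image into $\io_jD_j$ for each $j$, and so has the required form.
\end{proof}

\subsection{Flags}\label{flags}
A \emph{Springer flag} of $X\in\End(\sN)$ is a chain of subspaces $0=F_0\sub\dots\sub F_n=\sN$ with $(X-b_i)F_i\sub F_{i-1}$ for $1\le i\le n$. Let $\tg$ be the variety of such pairs $(X,F)$ with $\dim F_i/F_{i-1}=a_i$, and let $\mathbf m(X,F)=X$. The next lemma is well known.

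\subsubsection*{Lemma}
{\itshape The image of $\mathbf m$ is $\bO$.}

\begin{proof}
The variety $\tg$ is a bundle of affine spaces over a flag variety, and both base and fiber have dimension $\sum_{i<k}a_ia_k$. As $\mathbf m$ is projective, its image is closed and irreducible, of dimension at most $N^2-\sum a_i^2$. This number is $\dim\OO$, because the dimension of a centralizer is the sum of the squares of the parts of the dual Jordan types. So it suffices to find one pair $(X,F)\in\tg$ with $X\in\OO$.

Take a basis $w_{r,i}$ of $\sN$, with $1\le i\le n$ and $1\le r\le a_i$. Let $F_i$ be spanned by the $w_{r,k}$ with $k\le i$. Put $Xw_{r,i}=b_iw_{r,i}+w_{r,k}$, where $k<i$ is maximal with $a_k\ge r$; omit the last term if there is no such $k$. For fixed $r$ the $w_{r,i}$ span a cyclic $\C[X]$-module. At $t\in\C$ it has a single Jordan block, of size $\#\{i:\ b_i=t,\ a_i\ge r\}$. Hence $X\in\OO$.
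\end{proof}

\section{Slices in Beilinson--Drinfeld Grassmannians}\label{grass}

\subsection{Lattices}
A \emph{lattice} is a free $\C[z]$-submodule of rank $m$ in $D(z)\sub K$. Let $z^\la$ act on $D_j$ as $z^j$, and let $G_1$ be the group $1+z^{-1}\End(D)[[z^{-1}]]$. Put $\sL_\la=z^{-\la}D[z]$.

The slice $\UU(\la)$ is the set of lattices $\LL\in G_1\cdot\sL_\la$ that contain $D[z]$. Its subset $\UU(\la,\OO)$ is defined by asking that the operator $z$ on $\LL/D[z]$ be conjugate to an element of $\bO$. Since $\be_n(X)=0$ for $X\in\bO$, such a quotient $\LL/D[z]$ lies in the finite-dimensional space $W=\be_n^{-1}D[z]/D[z]$. The algebraic structure of $\UU(\la,\OO)$ comes from the Grassmannian of $N$-dimensional subspaces of $W$.

The convolution variety $\tG$ consists of chains of lattices $D[z]=\LL_0\sub\dots\sub\LL_n$ with $\dim\LL_i/\LL_{i-1}=a_i$ and $(z-b_i)\LL_i\sub\LL_{i-1}$. The map $\pi$ sends a chain to $\LL_n$.

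\subsection{The map $\psi$}\label{psi}
To $X\in T_\la$ we attach the polynomial matrix $A_X\in\End(D)[z]$ with blocks
\begin{equation}\label{A}
(A_X)_{jk}\,e=\delta_{jk}\be_j\,e-\sum_{h=1}^{\min(j,k)}\be_{h-1}\,\ga_j(e^{(h)})\qquad(e\in D_k).
\end{equation}
As $\be_h$ is monic of degree $h$, the $A_X$ are exactly the polynomial matrices $A$ with $\deg(A-z^\la)_{jk}<\min(j,k)$. Equivalently, they are the polynomial matrices in $z^\la G_1\cap G_1z^\la$. In particular the lattice
\[
\psi(X)=A_X^{-1}D[z]
\]
belongs to $\UU(\la)$.

\subsubsection*{Proposition}
{\itshape
{\rm(a)} The projection $\psi(X)/D[z]\to\sN$ is an isomorphism, and it carries $z$ to $X$.

{\rm(b)} The map $\psi:T_\la\to\UU(\la)$ is bijective.
}

\begin{proof}
(a) The matrix $A_X\in G_1z^\la$ maps $I$ onto $z^{-1}D[[z^{-1}]]$, a complement of $D[z]$ in $K$. So $K=\psi(X)\oplus I$, which gives the first claim.

Let $\res$ denote the coefficient of $z^{-1}$. Take $f=(f_j)\in\psi(X)$ with class $u\in\sN$, and put $f_{j,h}=\res(\be_{h-1}f_j)$. Since $\res(\be_{h-1}/\be_k)=\delta_{hk}$, we have $f_{j,h}=u_{j,h}$ for $h\le j$. The same holds for $h=j+1$, because $A_Xf$ is a polynomial and therefore
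\[
0=\res(A_Xf)_j=f_{j,j+1}-\ga_ju .
\]
Now $z\be_{h-1}=b_h\be_{h-1}+\be_h$ gives $(zf)_{j,h}=b_hf_{j,h}+f_{j,h+1}$. By \eqref{coord} the class of $zf$ is $Xu$.

(b) Injectivity follows from (a). Let $\LL=g\sL_\la\in\UU(\la)$ with $g\in G_1$. Then $\LL=A^{-1}D[z]$ for $A=z^\la g^{-1}$. This matrix is polynomial since $D[z]\sub\LL$, and $\deg(A-z^\la)_{jk}<j$.

Suppose that $(A-z^\la)_{jk}$ has a term $Bz^r$ with $r\ge k$, so that $k\le r<j$. Subtract $Bz^{r-k}$ times the block row $k$ from the block row $j$. This preserves $A^{-1}D[z]$, removes the term, and otherwise changes only terms of degree less than $r$ in row $j$. Removing all such terms in order of decreasing degree, we reach some $A_X$.
\end{proof}

\subsubsection*{Remark}
If the $\ga_j:\sN\to D_j$ are arbitrary and the sum in \eqref{A} runs up to $k$, the proof of (a) is unchanged. One then gets all lattices $\LL\supseteq D[z]$ complementary to $I$. Indeed, $z$ acts on $\LL/D[z]\cong\sN$ by the operator $X$ with $\ga_ju=f_{j,j+1}$, and $X$ determines $\LL$ because $\res(z^rf_j)=(X^ru)_{j,1}$ for $r\ge0$.

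\subsection{The right square}\label{right}
By the proposition, $\psi$ restricts to a bijection $T_\la\cap\bO\to\UU(\la,\OO)$. This is a morphism to the Grassmannian of $W$, since $\psi(X)/D[z]$ is the kernel of $A_X$ on $W$ and has constant dimension. It lands in the locally closed subvariety $\VV$ of $z$-invariant subspaces that project isomorphically to $\sN$. Transporting $z$ to $\sN$ defines a morphism $\sigma:\VV\to\End(\sN)$, and $\sigma\psi(X)=X$. Hence $\psi$ is a closed immersion into $\VV$, and so an isomorphism onto $\UU(\la,\OO)$.

The projection to $\sN$ trivializes the tautological bundle over $\VV$. It therefore identifies the chains in $\tG$ that end in $\psi(X)$ with the pairs $(X,F)\in\tg$, algebraically in $X$. This is the isomorphism $\tpsi$, and $\pi\tpsi=\psi\mathbf m$. \qed

\subsection{The case $c=0$}\label{local}
Let $G=GL(D)$. Completion at $0$ identifies the lattices $\LL$ such that $\LL[z^{-1}]=D[z^{\pm1}]$ with the points of the loop Grassmannian $G((z))/G[[z]]$. Here $L^{\ge0}G=G[[z]]$, and $L^{<0}G=G_1\cap G[z^{\pm1}]$ is the negative congruence subgroup.

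For a partition $\nu$ of $N$ with at most $m$ parts, the orbit $L^{\ge0}G\cdot\sL_\nu$ consists of the lattices $\LL\supseteq D[z]$ for which $z$ is nilpotent of type $\nu$ on $\LL/D[z]$. The closure order is the dominance order, both for these orbits \cite{L83} and for nilpotent orbits \cite{KP}. It follows that
\[
\UU(\la,\OO)=\overline{L^{\ge0}G\cdot\sL_\mu}\ \cap\ G_1\cdot\sL_\la .
\]
For $X\in T_\la\cap\bO$ we have $A_X^{-1}D[z]\sub z^{-n}D[z]$, so $A_X\in G[z^{\pm1}]$. Thus $\psi(X)=g\sL_\la$ with $g=A_X^{-1}z^\la\in L^{<0}G$, and $G_1$ may be replaced by $L^{<0}G$. This proves the first claim of Theorem \ref{theorem}(b).

\section{Main Lemma}\label{mainsection}

\subsection{The representation $P(X)$}\label{PX}
Let $X=J+\sum\io_j\ga_j\in T_\la$. For $0\le i\le n-1$ consider the truncation
\[
Y_i=J-b_{i+1}+\sum_{j\le i}\io_j\ga_j\ :\ \sN_{i+1}\to\sN_i .
\]
It takes values in $\sN_i$ because $(J-b_{i+1})\sN_{i+1}\sub\sN_i$ and $\io_jD_j\sub\sN_j$. Directly from the definition,
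\begin{align}
Y_ie^{(i+1)}&=e^{(i)} &&\text{for } e\in D_k,\ k>i,\label{Y1}\\
c_i+Y_i&=Y_{i-1}+\io_i\ga_i &&\text{on }\sN_i,\ 1\le i\le n-1,\label{Y2}\\
X-b_i&=Y_{i-1}+\textstyle\sum_{j\ge i}\io_j\ga_j &&\text{on }\sN_i,\ 1\le i\le n.\label{Y3}
\end{align}
Here \eqref{Y1} uses the slice condition: $\ga_je^{(i+1)}=0$ for $j\le i$.

Let $P(X)$ be the family of spaces $\sN_i$, with the inclusions $\sN_i\sub\sN_{i+1}$ in the role of $x_i$, and with $Y_i,\io_i,\ga_i$ in the roles of $\bx_i,p_i,q_i$. Then \eqref{Y2} is the moment map equation \eqref{moment}. For $\xi\in M^c(v,d)$, a \emph{morphism} $\rho:P(X)\to\xi$ is a family of linear maps $\rho_i:\sN_i\to V_i$, $0\le i\le n$, such that
\begin{equation}\label{morphism}
\rho_{i+1}|_{\sN_i}=x_i\rho_i,\quad
\rho_iY_i=\bx_i\rho_{i+1},\quad
\rho_i\io_i=p_i,\quad
\ga_i|_{\sN_i}=q_i\rho_i .
\end{equation}

\subsection{Main Lemma}\label{mainlemma}
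{\itshape
{\rm(i)} For each $\xi\in M^c(v,d)$ there is exactly one pair consisting of a point $X\in T_\la$ and a morphism $\rho:P(X)\to\xi$. For $e\in D_k$ and $1\le h\le\min(i,k)$ it is given by
\begin{equation}\label{explicit}
\rho_i(e^{(h)})=x_{i-1}\cdots x_h\,p_{k\to h}\,e,\qquad
\ga_i(e^{(h)})=q_{h\to i}\,p_{k\to h}\,e .
\end{equation}

{\rm(ii)} The quadruple $\xi$ is stable if and only if every $\rho_i$ is surjective.

{\rm(iii)} Let $X\in T_\la$. A chain $0=F_0\sub\dots\sub F_n=\sN$ is a Springer flag of $X$ if and only if
\begin{equation}\label{subrep}
F_i\sub\sN_i,\qquad \ga_iF_i=0,\qquad Y_{i-1}F_i\sub F_{i-1}\qquad(1\le i\le n).
\end{equation}
}

\begin{proof}
(i) By \eqref{Y1} we have $e^{(h)}=Y_h\cdots Y_{k-1}\io_ke$. So \eqref{morphism} forces \eqref{explicit}, which proves uniqueness.

Conversely, define $\rho$ and $X$ by \eqref{explicit}. The first, third and fourth conditions in \eqref{morphism} are then clear. We prove the second by induction on $i$; for $i=0$ it holds because $V_0=0$. On the vectors $e^{(i+1)}$ it follows from \eqref{Y1} and $p_{k\to i}=\bx_ip_{k\to i+1}$. On $\sN_i$ we use \eqref{Y2}, the induction hypothesis and \eqref{moment}:
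\begin{align*}
\rho_iY_i&=x_{i-1}\rho_{i-1}Y_{i-1}+p_iq_i\rho_i-c_i\rho_i\\
&=(x_{i-1}\bx_{i-1}+p_iq_i-c_i)\rho_i=\bx_ix_i\rho_i=\bx_i\rho_{i+1}.
\end{align*}

(ii) By \eqref{morphism} the image of $\rho$ is a graded subspace that contains the image of $p$ and is preserved by $x$ and $\bx$. By \eqref{explicit} it is the smallest one.

(iii) Assume \eqref{subrep}. For $j\ge i$ we have $\ga_jF_i\sub\ga_jF_j=0$. So $X-b_i=Y_{i-1}$ on $F_i$ by \eqref{Y3}, and $F$ is a Springer flag.

Conversely, let $F$ be a Springer flag, and assume by induction that $F_{i-1}\sub\sN_{i-1}$. For $u\in F_i$ we then have $(X-b_i)u\in\sN_{i-1}$. By \eqref{coord} this means that
\[
u_{j,h+1}=(b_i-b_h)\,u_{j,h}\qquad(i\le h\le j).
\]
The factor vanishes at $h=i$, so $u_{j,h}=0$ whenever $i<h\le j+1$. In other words, $u\in\sN_i$ and $\ga_ju=0$ for all $j\ge i$. Finally, \eqref{Y3} gives $Y_{i-1}u=(X-b_i)u\in F_{i-1}$.
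\end{proof}

\section{Proof of the Isomorphism Theorem}\label{proofsection}

It remains to construct the left square and to prove the last claim of the theorem. For $\xi\in M^c(v,d)$ let $(X(\xi),\rho)$ be the pair from the Main Lemma, and put $F_i(\xi)=\Ker\rho_i$. By \eqref{morphism} these kernels form a chain that satisfies \eqref{subrep}, and $F_n(\xi)=\sN$ since $V_n=0$. So $F(\xi)$ is a Springer flag of $X(\xi)$. By \eqref{explicit}, the maps $X(\xi)$ and $\rho_i$ are polynomial in $\xi$, and the pair $(X(\xi),F(\xi))$ is constant on $G(V)$-orbits.

\subsection{The isomorphism $\tphi$}\label{top}
By Lemma \ref{flags}, the variety $\tg|_{T_\la\cap\bO}$ is $\mathbf m^{-1}(T_\la)$. If $\xi$ is stable, the $\rho_i$ are surjective, so $\dim F_i(\xi)=a_1+\dots+a_i$ by \eqref{dim}. We obtain a morphism
\[
\tphi:\fM^c(v,d)\to\mathbf m^{-1}(T_\la),\qquad \xi\mapsto(X(\xi),F(\xi)).
\]

Conversely, let $(X,F)\in\mathbf m^{-1}(T_\la)$. By part (iii) of the Main Lemma, the maps of $P(X)$ descend to the spaces $\sN_i/F_i$. These have dimensions $v_i$, and in particular the last one is zero. After a choice of isomorphisms $\sN_i/F_i\cong V_i$ we get a quadruple $P(X)/F$. It satisfies \eqref{moment} by \eqref{Y2}, and it is stable by parts (i) and (ii). The $\sN_i/F_i$ form vector bundles over $\mathbf m^{-1}(T_\la)$, so Zariski locally the isomorphisms can be chosen algebraically. Two choices differ by $G(V)$. Hence $(X,F)\mapsto P(X)/F$ is a morphism to $\fM^c(v,d)$.

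The two morphisms are mutually inverse. For stable $\xi$, the map $\rho$ identifies $P(X(\xi))/F(\xi)$ with $\xi$. For $\xi=P(X)/F$, the quotient map is a morphism $P(X)\to\xi$, so the uniqueness in (i) gives $X(\xi)=X$ and $F(\xi)=F$.

\subsubsection*{Remark}
The Main Lemma and Proposition \ref{psi} do not use the assumption $0\le a_i\le m$. If a stable $\xi$ exists, they show that $a_i=\dim\LL_i/\LL_{i-1}$ for lattices with $(z-b_i)\LL_i\sub\LL_{i-1}\sub\LL_i$. So the assumption holds in that case.

\subsection{The isomorphism $\phi$}\label{bottom}
The map $\xi\mapsto X(\xi)$ descends to a morphism $\phi_0:\fM^c_0(v,d)\to T_\la$, and $\phi_0\mathbf p=\mathbf m\tphi$. Let $w$ be a path from $k$ to $j$, and let $w_X:\sN_k\to\sN_j$ be the same path in $P(X)$, for $X=X(\xi)$. By \eqref{morphism},
\[
q_jwp_k=q_jw\rho_k\io_k=q_j\rho_jw_X\io_k=\ga_jw_X\io_k ,
\]
which is polynomial in the entries of $X$. So by Lemma \ref{invariants} the map $\phi_0$ is a closed immersion. Since $\tphi$ is surjective, Lemma \ref{flags} gives
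\[
\phi_0(\fM^c_1(v,d))=\mathbf m(\mathbf m^{-1}(T_\la))=T_\la\cap\bO .
\]
Hence $\phi_0$ restricts to an isomorphism $\phi:\fM^c_1(v,d)\to T_\la\cap\bO$, and the left square commutes.

The four isomorphisms depend on no choices and commute with the action of $\prod GL(D_j)$. Together with \ref{right}, this proves Theorem \ref{theorem}(a).

\subsection{The dominant case}
Let $c=0$ and $a_1\ge\dots\ge a_n$, so that $a$ is the partition dual to $\mu$. Take any $\xi\in M^0(v,d)$, stable or not. Then $X(\xi)^i$ kills $F_i(\xi)$, which has dimension at least $a_1+\dots+a_i$ by \eqref{dim}. So $X(\xi)$ is nilpotent and its type is dominated by $\mu$. Thus the image of $\phi_0$ lies in $T_\la\cap\bO=\phi_0(\fM^0_1(v,d))$. As $\phi_0$ is injective, $\fM^0_0(v,d)=\fM^0_1(v,d)$. Together with \ref{local}, this proves Theorem \ref{theorem}(b). \qed

\section{Application: the formula for $\psi\circ\phi$}\label{formula}

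\subsection{Arbitrary $c$}
By \eqref{A} and \eqref{explicit}, the lattice attached to $\xi$ is $A^{-1}D[z]$, where
\begin{equation}\label{composite}
A_{jk}=\delta_{jk}\,\be_j-\sum_{h=1}^{\min(j,k)}\be_{h-1}\,q_{h\to j}\,p_{k\to h}.
\end{equation}

\subsection{Krylov's formula}
Let $c=0$. Then $\phi$ and $\psi$ are the maps of \cite{MV}. Indeed, the second formula in \eqref{explicit} is their formula for $\phi$, and Proposition \ref{psi}(a) is their description of $\psi^{-1}$. (For $c\ne0$ we claim no comparison with their coordinate formulas.) So we recover the theorem of Krylov's appendix, with $x,\bx,p,q$ viewed as maps between the total spaces $V$ and $D$.

\subsubsection*{Corollary}
{\itshape For $c=0$,}
\[
\psi\phi(\xi)=\bigl(1+q(1-\bx)^{-1}(z-x)^{-1}p\bigr)\,\sL_\la .
\]

\begin{proof}
Put $R=(z-x)^{-1}$ and $S=(1-\bx)^{-1}$. Expanding both as finite geometric series, we see that \eqref{composite} reads $z^{-\la}A=1-qRSp$. So $\psi\phi(\xi)=(1-qRSp)^{-1}\sL_\la$. By \eqref{moment},
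\[
pq=\bx x-x\bx=S^{-1}R^{-1}-R^{-1}S^{-1}.
\]
Hence $RS\,pq\,SR=SR-RS$, and $(1-qRSp)(1+qSRp)=1$.\footnote{This last identity also appears in Krylov's appendix, where it is obtained from a monad; compare \cite{Hen}.}
\end{proof}

\begin{thebibliography}{IMW}

\bibitem[BDK]{BDK}
R.~Bai, A.~Dranowski and J.~Kamnitzer,
\emph{Computing fusion products of MV cycles using the Mirkovi\'c--Vybornov isomorphism}, arXiv:2106.07101.

\bibitem[BF]{BF}
A.~Braverman and M.~Finkelberg,
\emph{Pursuing the double affine Grassmannian I: transversal slices via instantons on $A_k$-singularities}, Duke Math. J. 152 (2010), 175--206.

\bibitem[CK]{CK}
S.~Cautis and J.~Kamnitzer,
\emph{Categorical geometric symmetric Howe duality}, Selecta Math. 24 (2018); arXiv:1611.02210.

\bibitem[Hen]{Hen}
A.~Henderson,
\emph{Involutions on the affine Grassmannian and moduli spaces of principal bundles}, arXiv:1512.04254.

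\bibitem[Hu]{Hu}
M.~Hu,
\emph{Codimension-4 singularities in nilpotent orbit closures and the symmetric pair $(\gl_{p+q},\gl_p+\gl_q)$}, arXiv:2612.02422.

\bibitem[IMW]{IMW}
M.~S.~Im, C.-J.~Lai and A.~Wilbert,
\emph{A study of irreducible components of Springer fibers using quiver varieties}, arXiv:2009.08778.

\bibitem[KS]{KS}
B.~Keller and S.~Scherotzke,
\emph{Graded quiver varieties and derived categories}, J. Reine Angew. Math. 713 (2016), 85--127.

\bibitem[KP]{KP}
H.~Kraft and C.~Procesi,
\emph{Closures of conjugacy classes of matrices are normal}, Invent. Math. 53 (1979), 227--247.

\bibitem[LBP]{LBP}
L.~Le Bruyn and C.~Procesi,
\emph{Semisimple representations of quivers}, Trans. Amer. Math. Soc. 317 (1990), 585--598.

\bibitem[LP]{LP}
B.~Leclerc and P.-G.~Plamondon,
\emph{Nakajima varieties and repetitive algebras}, Publ. Res. Inst. Math. Sci. 49 (2013), 531--561.

\bibitem[L1]{L81}
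G.~Lusztig,
\emph{Green polynomials and singularities of unipotent classes}, Adv. Math. 42 (1981), 169--178.

\bibitem[L2]{L83}
G.~Lusztig,
\emph{Singularities, character formulas, and a $q$-analog of weight multiplicities}, Ast\'erisque 101--102 (1983), 208--229.

\bibitem[L3]{L98}
G.~Lusztig,
\emph{On quiver varieties}, Adv. Math. 136 (1998), 141--182.

\bibitem[Maf]{Maf}
A.~Maffei,
\emph{Quiver varieties of type A}, Comment. Math. Helv. 80 (2005), 1--27.

\bibitem[MV]{MV}
I.~Mirkovi\'c and M.~Vybornov, with an appendix by V.~Krylov,
\emph{Comparison of quiver varieties, loop Grassmannians and nilpotent cones in type A}, Adv. Math. 407 (2022); arXiv:1905.01810.

\bibitem[N1]{N94}
H.~Nakajima,
\emph{Instantons on ALE spaces, quiver varieties, and Kac--Moody algebras}, Duke Math. J. 76 (1994), 365--416.

\bibitem[N2]{N98}
H.~Nakajima,
\emph{Quiver varieties and Kac--Moody algebras}, Duke Math. J. 91 (1998), 515--560.

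\bibitem[NT]{NT}
H.~Nakajima and Y.~Takayama,
\emph{Cherkis bow varieties and Coulomb branches of quiver gauge theories of affine type $A$}, Selecta Math. 23 (2017); arXiv:1606.02002.

\bibitem[ST]{ST}
A.~Savage and P.~Tingley,
\emph{Quiver grassmannians, quiver varieties and the preprojective algebra}, Pacific J. Math. 251 (2011); arXiv:0909.3746.

\bibitem[Sh]{Sh}
I.~Shipman,
\emph{On representation schemes and Grassmanians of finite dimensional algebras and a construction of Lusztig}, Math. Res. Lett. 17 (2010); arXiv:0911.1948.

\end{thebibliography}

\end{document}
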